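\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\syz}{\Omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\edim}{edim}
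\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Quasi-decomposability and dominance of singularities]
{Canonical forms, quasi-decomposable maximal ideals\\
and dominance of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Cohen--Macaulay normal singularity of characteristic
zero. We give a criterion, in terms of orders of vanishing of canonical
forms, for $\m$ to be quasi-decomposable, and a companion criterion for a
Gorenstein $R$ to be uniformly dominant. We deduce that in every dimension
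almost all cyclic quotient singularities are uniformly dominant, and so are
almost all Gorenstein ones. We also classify the thick subcategories of the
singularity category of every Gorenstein terminal fourfold singularity and
every canonical threefold singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring with singularity
category $\Dsg(R)$. Nasseh and Takahashi \cite{NT} call $\m$
\emph{quasi-decomposable} if $\m/(\xx)$ is decomposable for some
$R$-sequence $\xx$. They show that in this case $k$ can be built from every
non-zero object of $\Dsg(R)$, and they use this to classify thick
subcategories. Takahashi \cite{dlr,udim} later named a ring with this
building property \emph{dominant}, and \emph{uniformly dominant} if the
number of cones needed is bounded. Which local rings are dominant is the
first question raised in \cite{KT}.

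Burch rings \cite{DKT,udim}, Golod rings \cite{KoMi}, and
equicharacteristic Gorenstein rings with $\m^3=0$ and embedding dimension
at least three \cite{Kim} are now known to be dominant. These conditions
concern equations and syzygies, and they are hard to check for a
singularity that is specified geometrically. Our first result replaces them
by a condition on one differential form and finitely many valuations.

\begin{intthm}\label{A}
Let $R$ be a Cohen--Macaulay normal local ring of dimension $d\ge2$,
essentially of finite type over an algebraically closed field of
characteristic zero. Let $J$ be the module of forms $\sigma\in\omega_R$
such that
\[
\ord_E\sigma\ge(d-2)\ord_E\m
\]
for every exceptional prime divisor $E$ of the normalized blow-up of $\m$.
\begin{enumerate}[\rm(1)]
\item If $J\nsubseteq\m\omega_R$, then $R$ is uniformly dominant, and $\m$
is quasi-decomposable unless $R$ is a hypersurface.
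\item If $R$ is Gorenstein and $J\nsubseteq\m^2\omega_R$, then $R$ is
uniformly dominant unless it is a complete intersection of codimension two.
\end{enumerate}
\end{intthm}

\noindent
Here $\omega_R$ is the canonical module, viewed as a module of top-degree
differential forms. For a rational surface singularity one has
$J=\omega_R$, so that (1) recovers the geometric example given in
\cite{NT}.

The hypothesis of Theorem \ref{A} appears to become more restrictive as $d$
grows. Our main application shows that, among cyclic quotient
singularities, it is nevertheless the typical behavior in every dimension.

\begin{intthm}\label{B}
Fix $d\ge3$. Consider the cyclic quotient singularities of type
$\frac1r(a_1,\dots,a_d)$ in characteristic zero, where $a_1,\dots,a_d$
generate $\ZZ/r\ZZ$.
\begin{enumerate}[\rm(1)]
\item The proportion of types for which the maximal ideal is
quasi-decomposable tends to $1$ as $r\to\infty$.
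\item Among the Gorenstein types, those with $a_1+\dots+a_d=0$, the
proportion for which the local ring is uniformly dominant tends to $1$ as
$r\to\infty$.
\item As $r\to\infty$ through primes, in each of these two families the
proportion of types for which the singularity category has no non-trivial
thick subcategory and has finite Orlov spectrum tends to $1$.
\end{enumerate}
\end{intthm}

\noindent
The proof turns Theorem \ref{A} into an open condition on a lattice which
is invariant under positive diagonal matrices, and then uses ergodicity.

Our second application is a criterion for dominance in terms of
discrepancies, valid in all dimensions (Theorem \ref{discr}). It has the
following consequence.

\begin{intthm}\label{C}
Let $R$ be a four-dimensional Gorenstein terminal singularity or a
three-dimensional canonical singularity, in characteristic zero. The
following are equivalent.
\begin{enumerate}[\rm(i)]
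\item Singular supports give a bijection between the thick subcategories of
$\Dsg(R)$ and the specialization-closed subsets of $\Sing R$.
\item $R$ is dominant.
\item $R$ is uniformly dominant.
\item $R$ is not a complete intersection of codimension two.
\end{enumerate}
\end{intthm}

\noindent
Complete intersections are covered by a theorem of Stevenson \cite{Ste}, so
the thick subcategories are determined for all the rings in
Theorem \ref{C}.

Parts of the three-dimensional case can be read off from earlier work.
Terminal threefold singularities have minimal multiplicity by the
case-by-case computation of Kakimi \cite{Kak}. Dominance for Gorenstein
canonical threefold singularities can be decided by combining Reid's
theorem on hyperplane sections \cite{Reid} with \cite{Kim}. Gorenstein
terminal fourfold singularities have not been classified, and our proof
uses no classification. In method, the closest work we know is that of
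Kawakita \cite{Kaw}, who studies discrepancies through general artinian
sections and duality. We stress that our criteria are sufficient conditions
only: we do not characterize dominance among all local rings.

Section \ref{back} fixes terminology and states the results that we quote.
Section \ref{alg} contains the homological algebra, and Section \ref{forms}
the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in
Sections \ref{quot} and \ref{mmp}. Section \ref{van} records consequences
for Ext and Tor.

\section{Background and conventions}\label{back}

\begin{para}
The symbol $(R,\m,k)$ always denotes a commutative noetherian local ring.
Modules are finitely generated, and syzygies $\syz^iM$ are taken in minimal
free resolutions. We put $\codim R=\edim R-\dim R$. By a theorem of Serre,
a Gorenstein local ring of codimension two is a complete intersection.
\end{para}

\begin{para}
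The category $\Dsg(R)$ is the quotient of the bounded derived category of
$R$ by the perfect complexes. Each of its non-zero objects is a shift of a
module of infinite projective dimension. The \emph{singular support} of
$X$ consists of the primes $\p$ with $X_\p\not\cong0$ in $\Dsg(R_\p)$.

Let $\langle X\rangle_1$ consist of the direct summands of finite direct
sums of shifts of $X$. Let $\langle X\rangle_{n+1}$ consist of the direct
summands of objects $Y$ that fit in an exact triangle
$Y'\to Y\to Y''\rightsquigarrow$ with $Y'\in\langle X\rangle_n$ and
$Y''\in\langle X\rangle_1$. If $Z\in\langle Y\rangle_m$ and
$Y\in\langle X\rangle_n$, then $Z\in\langle X\rangle_{mn}$. The ring $R$ is
\emph{dominant} if for each non-zero $X\in\Dsg(R)$ there is an $n$ with
$k\in\langle X\rangle_n$. It is \emph{uniformly dominant} if $n$ can be
chosen independently of $X$.
\end{para}

\begin{fact}\label{known}
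We use the following known results.
\begin{enumerate}[(1)]
\item If $\m$ is decomposable and $\pd_RM=\infty$, then $\m$ is a direct
summand of $\syz^3M\oplus\syz^4M\oplus\syz^5M$ \cite[Theorem A]{NT}.
\item If $R_\p$ is dominant for all primes $\p$, then singular supports
give a bijection between the thick subcategories of $\Dsg(R)$ and the
specialization-closed subsets of $\Sing R$ \cite{dlr}.
\item Suppose $R\cong Q/(f)$, where $Q$ is local and $f$ is a
non-zerodivisor in the square of its maximal ideal. If $R$ is dominant,
then it is a hypersurface; see \cite{dlr} and \cite[Remark 5.5]{KT}.
\item If $R$ is an excellent equicharacteristic uniformly dominant ring
with an isolated singularity, then the Orlov spectrum of $\Dsg(R)$, that
is, the set of generation times of its strong generators, is finite
\cite{udim}.
\item If $R=Q/(f_1,f_2)$ with $Q$ regular local and $f_1,f_2$ a regular
sequence, then the thick subcategories of $\Dsg(R)$ correspond to the
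specialization-closed subsets of the singular locus of the hypersurface
$f_1T_1+f_2T_2=0$ in $\mathbb{P}^1_Q$ \cite{Ste}.
\end{enumerate}
\end{fact}

\begin{para}
Fix an algebraically closed field $\Bbbk$ of characteristic zero. We call
$R$ \emph{geometric} if it is Cohen--Macaulay of dimension $d\ge2$ and
$R=\OO_{X,p}$ for a point $p$, not necessarily closed, of a normal
$\Bbbk$-variety $X$. A \emph{form} is a rational differential form of
degree $\dim X$ on $X$.

A \emph{model} is a normal scheme $Y$ with a proper birational morphism to
$\Spec R$. The sheaf $\omega_Y$ consists of the forms that are regular in
codimension one. For $Y=\Spec R$ it gives the canonical module $\omega_R$.
For a prime divisor $E$ on a model $Y$, we write $\ord_E\sigma$ for the
order along $E$ of a form $\sigma$, regarded as a rational section of
$\omega_Y$. This depends only on the valuation defined by $E$. We say that
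$E$ is \emph{centered at $\m$} if $\ord_E\m>0$. A form that is regular on
one regular model has non-negative order along every prime divisor of every
model.
\end{para}

\begin{para}\label{disc}
Suppose that the canonical divisor of $\Spec R$ is $\QQ$-Cartier. Then the
divisor $D_\sigma$ of a non-zero $\sigma\in\omega_R$ on $\Spec R$ is
effective and $\QQ$-Cartier, and
\[
\ord_E\sigma=k_E+\ord_ED_\sigma,
\]
where the \emph{discrepancy} $k_E$ is independent of $\sigma$. The
singularity is \emph{canonical} (resp.\ \emph{terminal}) if $k_E\ge0$
(resp.\ $k_E>0$) for every exceptional $E$. Canonical singularities are
Cohen--Macaulay \cite[Theorem 5.22]{KM}. The singularities in Theorems
\ref{B} and \ref{C} are understood to be local rings of $\Bbbk$-varieties.
\end{para}

\section{Local rings with a generator in a low socle}\label{alg}

This section isolates the algebraic property that the geometry will supply,
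and shows that it implies uniform dominance.

\begin{defn}
Let $R$ be Cohen--Macaulay and let $j\in\{1,2\}$. We say that $R$ satisfies
$(\mathrm{C}_j)$ if it has a system of parameters $\xx$, linearly
independent modulo $\m^2$, such that $A=R/(\xx)$ satisfies
$(0:_A\m^j)\nsubseteq\m^2A$.
\end{defn}

Note that then $\edim A=\codim R$. The next lemma is standard; compare
\cite{udim}.

\begin{lem}\label{lift}
Let $\xx$ be an $R$-sequence of length $n$. If $k\in\langle Y\rangle_s$ for
every non-zero $Y\in\Dsg(R/(\xx))$, then $k\in\langle X\rangle_{s(n+1)}$
for every non-zero $X\in\Dsg(R)$.
\end{lem}

\begin{proof}
The complex $Y=X\otimes^{\mathbf L}_RR/(\xx)$ has bounded homology. It is
not perfect over $R/(\xx)$, because
$Y\otimes^{\mathbf L}_{R/(\xx)}k\cong X\otimes^{\mathbf L}_Rk$. Restriction
of scalars induces an exact functor $\Dsg(R/(\xx))\to\Dsg(R)$. It sends $Y$
to the tensor product of $X$ with the Koszul complex on $\xx$, which lies
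in $\langle X\rangle_{n+1}$.
\end{proof}

We need a Gorenstein substitute for Fact \ref{known}(1). When $\m^3=0$ and
the ring contains a field, dominance in the following proposition is due to
Kimura \cite{Kim}. Step 1 adapts the way in which the residue field is
split off from second syzygies over Burch rings \cite{DKT}.

\begin{prop}\label{gor}
Let $(A,\m,k)$ be an artinian Gorenstein local ring with $\edim A\ge3$ and
$\operatorname{char}k\ne2$. If $(0:\m^2)\nsubseteq\m^2$, then
$k\in\langle X\rangle_6$ for every non-zero $X\in\Dsg(A)$.
\end{prop}

\begin{proof}
Set $\Sigma=(0:\m^2)$. Then $\Sigma\subseteq\m$ and
$\m\Sigma\subseteq\soc A$, and $(0:\Sigma)=\m^2$ since $A$ is Gorenstein.
Multiplication induces a symmetric bilinear form on $\Sigma/\m\Sigma$ with
values in $\soc A\cong k$. It is non-zero because
$\Sigma\nsubseteq(0:\Sigma)$. As $\operatorname{char}k\neq2$, there is
$z\in\Sigma$ with $z^2\ne0$. Then $z\notin\m^2$ and $\m z=\soc A$. Put
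\[
B=(z),\qquad I=(0:z),\qquad A'=A/(z).
\]
The module $B\cong A/I$ has length two. Since $z\notin I$, we have
$\m=I+(z)$ and $I\cap(z)=\soc A$. Moreover $\m^2\subseteq I$, and $I$ is an
$A'$-module. In $\Dsg(A)$ we have $A'\cong B[1]$ and $I\cong B[-1]$.

Step 1: $k\in\langle B\rangle_3$.
As $\dim_kI/\m^2\ge2$, the ideal $I$ has minimal generators
$t_1,\dots,t_n$ with $t_1,t_2\notin\m^2$. The kernel of the corresponding
surjection $A'^{\oplus n}\to I$ lies in
$\m A'^{\oplus n}=IA'^{\oplus n}$. So it is generated by the images of
vectors $r_1,\dots,r_l\in IA^{\oplus n}$, and we may take
$r_1=t_2e_1-t_1e_2$. Let $\partial\colon A^{\oplus l}\to A^{\oplus n}$ be
the matrix with columns $r_i$. There is an exact sequence
\[
0\to Z\to A'^{\oplus l}\xrightarrow{\ \partial\otimes A'\ }
A'^{\oplus n}\to I\to0,
\]
which shows that $Z\in\langle B\rangle_3$.

If $y\in A^{\oplus l}$ lifts an element $\bar y\in Z$, then the entries of
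$\partial y$ lie in $I\cap(z)=\soc A$. The vector $\partial y$ does not
depend on the lift, because $zI=0$. This defines a homomorphism
$\lambda\colon Z\to(\soc A)^{\oplus n}$. Since
$t_2\notin\m^2=(0:\Sigma)$, we can choose $w\in\Sigma$ with $t_2w\ne0$. Put
$y=we_1$. As $\m w\subseteq\soc A\subseteq(z)$, the element $\bar y$
belongs to $Z$ and is killed by $\m$. Also $\lambda(\bar y)=wr_1\ne0$. Thus
there is a non-zero composite $k\to Z\to k^{\oplus n}$, and $k$ is a direct
summand of $Z$.

Step 2: For every non-free module $M$, the surjection $\pi\colon B\to k$
with $\pi(z)=1$ factors through a syzygy of $M$.
Let $F$ be the minimal free resolution of $M$ and put
$\beta_i=\operatorname{rank}F_i$. The differential of
$F\otimes_AB\cong zF$ is given by linear maps
\[
\delta_i\colon k^{\oplus\beta_i}\cong zF_i/\soc F_i\longrightarrow
\soc F_{i-1}\cong k^{\oplus\beta_{i-1}}\qquad(i\ge1).
\]
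Suppose that all $\delta_i$ are injective. Then the $\beta_i$ are
eventually constant, so $\delta_i$ is bijective for $i\gg0$, and
$\Tor_i^A(M,B)=0$ for $i\gg0$. By Step 1 this gives $\Tor^A_i(M,k)=0$ for
$i\gg0$, a contradiction.

Hence there are $i\geq1$ and $v\in F_i\setminus\m F_i$ such that $zv$ lies
in $N=\Ker(F_i\to F_{i-1})=\syz^{i+1}M$. We have $\m N\subseteq\m^2F_i$ and
$z\notin\m^2$, so $zv\notin\m N$. Therefore some homomorphism $N\to k$
sends $zv$ to $1$. Its composite with $B\to N$, $b\mapsto bv$, is $\pi$.

Step 3: For every non-free module $M$ one has $B\in\langle M\rangle_2$.
Consider the exact triangle
$k\xrightarrow{\iota}B\xrightarrow{\pi}k\rightsquigarrow$. By Step 2, $\pi$
factors through a morphism $a\colon B\to N$ with $N\in\langle M\rangle_1$.
Apply Step 2 also to $M^*=\Hom_A(M,A)$ and dualize. Since
$B^*\cong(0:I)=B$, we find that $\iota$ factors through a morphism
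$b\colon N'\to B$, where $N'$ is a cosyzygy of $M$. In particular
$N'\in\langle M\rangle_1$. Take exact triangles
\[
W\xrightarrow{c}B\xrightarrow{a}N\rightsquigarrow,\qquad
N'\xrightarrow{b}B\xrightarrow{g}C\rightsquigarrow.
\]
As $\pi c=0$, the morphism $c$ factors through $\iota$, hence through $b$.
So $gc=0$, and $g=ha$ for some $h\colon N\to C$. Define $B'$ by an exact
triangle
\[
B'\longrightarrow N\oplus B\xrightarrow{(h,\,-g)}C\rightsquigarrow.
\]
The octahedral axiom, applied to $B\to N\oplus B\to C$, gives an exact
triangle $N'\to B'\to N\rightsquigarrow$. The morphism
$(a,1)\colon B\to N\oplus B$ lifts to $B'$, so $B$ is a direct summand of
$B'$. This proves Step 3.

Steps 1 and 3 together give the proposition.
\end{proof}

\begin{thm}\label{Cj}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$, and let $X$ be a
non-zero object of $\Dsg(R)$.
\begin{enumerate}[\rm(1)]
\item If $R$ satisfies $(\mathrm C_1)$, then $k\in\langle X\rangle_{d+1}$.
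If moreover $\codim R\ge2$, then $\m$ is quasi-decomposable.
\item If $R$ is Gorenstein and satisfies $(\mathrm C_2)$, and if
$\codim R\ne2$ and $\operatorname{char}k\ne2$, then
$k\in\langle X\rangle_{6(d+1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A=R/(\xx)$ be as in the definition of $(\mathrm C_j)$. By Lemma
\ref{lift} it suffices to prove the assertions for $A$.

If $\edim A\le1$, then $A$ is a principal ideal ring, and
$(\mathrm C_j)$ forces its length to be at most $j+1\le3$. Every non-free
indecomposable $A$-module is then isomorphic to $k$ or $\syz k$, and we are
done.

Let $\edim A\ge2$. In case (1), a socle element outside $\m^2A$ spans a
proper direct summand of $\m A$. So $\m A$ is decomposable, and Fact
\ref{known}(1) shows that $k\cong(\m A)[1]$ lies in $\langle Y\rangle_1$
for every non-zero $Y\in\Dsg(A)$. In case (2) we apply
Proposition \ref{gor}.
\end{proof}

\section{Local rings with a highly vanishing canonical form}\label{forms}

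In this section $R$ is a geometric local ring of dimension $d$. Its residue
field is infinite, so $d$ general elements of $\m$ generate a reduction
of $\m$.

\begin{defn}
Let $f\colon Y\to\Spec R$ be the normalized blow-up of $\m$, and write
$\m\OO_Y=\OO_Y(-F)$. We set
\[
J(R)=\HH^0\bigl(Y,\omega_Y(-(d-2)F)\bigr)\subseteq\omega_R.
\]
\end{defn}

This is the module $J$ of Theorem \ref{A}. The following lemma is a form of
the Brian\c{c}on--Skoda theorem. The use of a twisted Koszul complex on the
blow-up goes back to Lipman and Teissier \cite{LT}; see also
\cite[\S9.6]{Laz}, and \cite{MMRS} for arguments that avoid vanishing
theorems.

\begin{lem}\label{skoda}
If $\xx=x_1,\dots,x_d$ generates a reduction of $\m$, then
$\m^2J(R)\subseteq\xx\,\omega_R$.
\end{lem}

\begin{proof}
The dualizing complex $f^!\omega_R$ has no cohomology in negative degrees,
and its zeroth cohomology sheaf is $\omega_Y$. The morphism
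$\omega_Y\to f^!\omega_R$ is adjoint to a morphism
$\tau\colon\mathbf Rf_*\omega_Y\to\omega_R$. It is the identity on the
punctured spectrum, so $\HH^0(\tau)$ is the natural inclusion of modules of
forms.

Let $K$ be the Koszul complex of $\xx$ over $R$. Since $\m\OO_Y$ is
invertible and $(\xx)$ is a reduction of $\m$, we have
$\xx\OO_Y=\OO_Y(-F)$. Hence $K\otimes_R\omega_Y$ has a subcomplex
$\mathcal S$ with terms
\[
\mathcal S_i=K_i\otimes_R\omega_Y(-(d-i)F)\qquad(0\le i\le d).
\]
If $e$ is a local equation of $F$, then $\mathcal S$ is locally isomorphic
to the Koszul complex of $x_1/e,\dots,x_d/e$ with coefficients in
$\omega_Y$. These functions generate the unit ideal, so $\mathcal S$ is
exact.

An element $\eta\in\m^2J(R)$ is a global section of
$\mathcal S_0=\omega_Y(-dF)$. Thus the composite
$\OO_Y\xrightarrow{\eta}\omega_Y\to K\otimes_R\omega_Y$ factors through
$\mathcal S$, and it is zero in the derived category of $Y$. By adjunction,
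the composite
\[
R\xrightarrow{\ \eta\ }\mathbf Rf_*\omega_Y\longrightarrow
K\otimes_R\mathbf Rf_*\omega_Y\xrightarrow{\ K\otimes\tau\ }
K\otimes_R\omega_R
\]
is zero in the derived category of $R$. On homology in degree zero it sends
$1$ to the class of $\eta$ in $\omega_R/\xx\,\omega_R$.
\end{proof}

\begin{thm}\label{crit}
\begin{enumerate}[\rm(1)]
\item If $J(R)\nsubseteq\m\omega_R$, then $R$ satisfies $(\mathrm C_1)$.
\item If $R$ is Gorenstein and $J(R)\nsubseteq\m^2\omega_R$, then $R$
satisfies $(\mathrm C_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Regular rings satisfy both conditions, so we assume $\edim R>d$. Let $\xx$
consist of $d$ general elements of $\m$, and put $A=R/(\xx)$.

(1) The module $W=\omega_R/\xx\,\omega_R$ is the injective hull of $k$ over
$A$. Matlis duality gives $(0:_W\soc A)=\m W$. If $\soc A$ were contained
in $\m^2A$, then we would have $(0:_W\m^2)\subseteq\m W$. But by Lemma
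\ref{skoda} the image of $J(R)$ in $W$ is killed by $\m^2$, and by
assumption it is not contained in $\m W$.

(2) Identify $\omega_R$ with $R$ and take $g\in J(R)\setminus\m^2$. We
claim that $g\notin\m^2+(\xx)$. This is clear if $g$ is a unit. Otherwise,
as $\edim R>d$ and $\xx$ is general, the elements $x_1,\dots,x_d,g$ are
linearly independent modulo $\m^2$. By Lemma \ref{skoda}, the image of $g$
in $A$ is killed by $\m^2$.
\end{proof}

\begin{para}[\emph{Proof of Theorem \ref{A}}]
Combine Theorems \ref{crit} and \ref{Cj}.\qed
\end{para}

\section{Cyclic quotient singularities}\label{quot}

We first describe a configuration of lattice points that produces elements
of $J(R)$. A vector in $\RR^n$ is called \emph{positive} if all of its
coordinates are positive.

\begin{defn}\label{tall}
Let $L\subseteq\RR^n$ be a lattice, where $n\ge2$. A positive vector
$u\in L$ is \emph{tall} if the following hold.
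\begin{enumerate}[(a)]
\item The only points of $L$ in the box $\prod_i[0,u_i]$ are $0$ and $u$.
\item One can write $u=\sum_i\lambda_iw_i$ with positive vectors $w_i\in L$
and rational numbers $\lambda_i>0$ such that $\sum_i\lambda_i>n-2$.
\end{enumerate}
\end{defn}

Let $\mathcal X_n=\SL_n(\RR)/\SL_n(\ZZ)$ be the space of lattices of
covolume one in $\RR^n$, with its invariant probability measure $\mu$.

\begin{fact}\label{dyn}
Let $n\ge2$.
\begin{enumerate}[(1)]
\item The group of positive diagonal matrices of determinant one acts
ergodically on $(\mathcal X_n,\mu)$. This is a case of Moore's theorem
\cite{Moo}.
\item Let $\mu_r$ be the uniform probability measure on the lattices
$r^{-1/n}L$, where $L$ runs over the subgroups of $\ZZ^n$ with
$\ZZ^n/L\cong\ZZ/r\ZZ$. Then $\mu_r$ converges weakly to $\mu$ as
$r\to\infty$. This is the equidistribution of the Hecke points attached to
$\operatorname{diag}(1,\dots,1,r)$; see \cite{COU,EO}, and also \cite{GM}
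for prime $r$.
\end{enumerate}
\end{fact}

The idea of using the diagonal action to study the lattice points near the
boundary of an orthant is taken from the work of Kontsevich and Suhov
\cite{KS} on Klein polyhedra.

\begin{lem}\label{full}
Let $n\ge2$ and $N\ge1$. The set $\mathcal U\subseteq\mathcal X_n$ of
lattices with at least $N$ tall vectors is open, and $\mu(\mathcal U)=1$.
Consequently $\mu_r(\mathcal U)\to1$ as $r\to\infty$.
\end{lem}

\begin{proof}
Suppose that a positive vector $u\in L$ satisfies (a). We claim that $gu$
satisfies (a) in $gL$ for all matrices $g$ near the identity. For such $g$,
every $y\in L$ with $gy$ in the box of $gu$ belongs to a fixed finite set.
Each $y\ne0,u$ in that set satisfies a strict inequality $y_i<0$ or
$y_i>u_i$, which persists when $g$ is close enough to the identity. This
proves the claim. Condition (b) persists as well, so $\mathcal U$ is open.

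Next we show that $\mathcal U$ is not empty. Fix an integer $q>nN$ and put
\[
u^{(j)}=\Bigl(\frac jq,\,1-\frac jq,\,\dots,\,1-\frac jq\Bigr)\quad
(1\le j<q),\qquad L_0=\ZZ^n+\ZZ u^{(1)}.
\]
The points of $L_0$ in $[0,1)^n$ are $0$ and the $u^{(j)}$. The first
coordinate of $u^{(j)}$ increases with $j$ and the second decreases, so
every $u^{(j)}$ satisfies (a). For $j\le N$ the sum of the coordinates of
$u^{(j)}$ is
\[
n-1-(n-2)j/q>n-2.
\]
Choose a matrix $g$ near the identity all of whose entries are positive.
The vectors $ge_i\in gL_0$ are positive, and
$gu^{(j)}=\sum_iu^{(j)}_i\,ge_i$. By the claim,
$gu^{(1)},\dots,gu^{(N)}$ are tall in $gL_0$. Rescaling $gL_0$ gives a
point of $\mathcal U$.

Positive diagonal matrices preserve tallness. So $\mathcal U$ is an
invariant set of positive measure, and $\mu(\mathcal U)=1$ by Fact
\ref{dyn}(1). As $\mathcal U$ is open, Fact \ref{dyn}(2) gives
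$\liminf_r\mu_r(\mathcal U)\ge\mu(\mathcal U)=1$.
\end{proof}

\begin{para}\label{toric}
Let $a=(a_1,\dots,a_d)$ be a tuple generating $\ZZ/r\ZZ$, and put
\[
L_a=\Bigl\{u\in\ZZ^d\ \Big|\ \sum_ia_iu_i=0\text{ in }\ZZ/r\ZZ\Bigr\}.
\]
The singularity of type $\frac1r(a_1,\dots,a_d)$ is the localization $R_a$
of the ring $\Bbbk[\,T^u\mid u\in L_a\cap\RR_{\ge0}^d\,]$ at the ideal of
non-constant monomials. It is a geometric local ring of dimension $d$.

We use the following standard facts on toric varieties \cite{CLS}. Put
$\theta=\frac{dT_1}{T_1}\wedge\dots\wedge\frac{dT_d}{T_d}$. The module
$\omega_{R_a}$ is generated by the forms $T^u\theta$ with $u\in L_a$
positive. The normalized blow-up of $\m$ is toric. So each of its
exceptional prime divisors $E$ is given by a homomorphism
$v_E\colon L_a\to\ZZ$, and
\[
\ord_ET^u=v_E(u),\qquad\ord_E(T^u\theta)=v_E(u)-1.
\]
In particular $v_E(w)\ge\ord_E\m>0$ for all non-zero
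$w\in L_a\cap\RR^d_{\ge0}$. It follows that, for a positive $u\in L_a$,
\begin{equation}\label{toricJ}
T^u\theta\in J(R_a)\iff v_E(u)>(d-2)\ord_E\m\ \text{ for all such }E.
\end{equation}
\end{para}

\begin{prop}\label{talldom}
Let $d\ge3$.
\begin{enumerate}[\rm(1)]
\item If $L_a$ has at least $d+3$ tall vectors, then $R_a$ satisfies
$(\mathrm C_1)$ and $\codim R_a\ge3$.
\item Suppose that $a_1+\dots+a_d=0$, and put $a'=(a_1,\dots,a_{d-1})$. If
$L_{a'}\subseteq\RR^{d-1}$ has at least $d+3$ tall vectors, then $R_a$ is
Gorenstein, satisfies $(\mathrm C_2)$, and has $\codim R_a\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
In (2) we identify $L_{a'}$ with $\{u\in L_a\mid u_d=0\}$. In both cases,
condition (a) says that a tall vector $u$ is not the sum of two non-zero
elements of $L_a\cap\RR_{\ge0}^d$. So the monomials $T^u$ with $u$ tall are
linearly independent in $\m/\m^2$, and $\edim R_a\ge d+3$. Let $u$ be tall,
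and let $E$ be as in \ref{toric}.

(1) By (a) we have $T^u\theta\notin\m\omega_{R_a}$. By (b) we have
\[
v_E(u)=\sum_i\lambda_iv_E(w_i)\ge\Bigl(\sum_i\lambda_i\Bigr)\ord_E\m
>(d-2)\ord_E\m.
\]
Thus $T^u\theta\in J(R_a)$ by \eqref{toricJ}, and Theorem \ref{crit}(1)
applies.

(2) The vector $\mathbf 1=(1,\dots,1)$ lies in $L_a$, so $\omega_{R_a}$ is
freely generated by $T^{\mathbf1}\theta$. Now (b), with $n=d-1$, gives
$v_E(u)>(d-3)\ord_E\m$. Since $v_E(\mathbf1)\ge\ord_E\m$, it follows from
\eqref{toricJ} that $T^u\cdot T^{\mathbf1}\theta$ belongs to $J(R_a)$. As
$T^u\notin\m^2$, Theorem \ref{crit}(2) applies.
\end{proof}

\begin{para}[\emph{Proof of Theorem \ref{B}}]
Every subgroup of $\ZZ^n$ with quotient $\ZZ/r\ZZ$ equals $L_a$ for exactly
$\varphi(r)$ generating $n$-tuples $a$, where $\varphi$ is Euler's
function. By Lemma \ref{full}, for each $n\ge2$ the proportion of
generating $n$-tuples $a$ such that $L_a$ has at least $d+3$ tall vectors
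therefore tends to $1$.

(1) Take $n=d$, and apply Proposition \ref{talldom}(1) and Theorem
\ref{Cj}(1). The latter also shows that these rings are uniformly dominant.

(2) The map $a\mapsto a'$ is a bijection from the generating $d$-tuples
with sum zero to the generating $(d-1)$-tuples. Take $n=d-1$, and apply
Proposition \ref{talldom}(2) and Theorem \ref{Cj}(2).

(3) In either family, the proportion of tuples with a zero entry tends to
$0$. If $r$ is prime and no entry is zero, then the group acts freely away
from the origin, so $R_a$ has an isolated singularity. The assertion
follows from the uniform dominance just proved and Fact
\ref{known}(2),(4).\qed
\end{para}

\begin{ex}
Exceptions do occur. The singularity of type $\frac16(3,3,2,4)$ is the
product of the surface singularities $A_1$ and $A_2$. It is a complete
intersection of codimension two, so it is not dominant by
Fact \ref{known}(3).
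\end{ex}

\section{Canonical and terminal singularities}\label{mmp}

Here we find the required forms on a general surface section. The first
lemma says that the canonical system of a minimal resolution does not have
every exceptional curve as a fixed component. The fixed part of this system
is studied in detail by Konno \cite{Kon}.

\begin{lem}\label{surface}
Let $S$ be a singular geometric local ring of dimension two, with minimal
resolution $Y\to\Spec S$. Then there are a form $\tau\in\HH^0(Y,\omega_Y)$
and an exceptional curve $C\subseteq Y$ with $\ord_C\tau=0$.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_n$ be the exceptional curves and $K$ a canonical divisor
of $Y$. The intersection matrix is negative definite. So there is a
$\QQ$-divisor $D=\sum_ic_iC_i$ with $D\cdot C_i<0$ for all $i$, and its
coefficients are positive. After a small perturbation and a rescaling, one
curve $C$ has coefficient $1$ and all the others have smaller coefficients.
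We have
\[
K-C=K+(-D)+(D-C),
\]
where $-D$ is nef and $D-C$ is exceptional with coefficients in $[0,1)$.
For a divisor of this shape, the relative Kawamata--Viehweg vanishing
theorem for surfaces \cite[Theorem 10.4]{Kol} states that
$\HH^1(Y,\OO_Y(K-C))=0$. Hence the restriction map
$\HH^0(Y,\omega_Y)\to\HH^0(C,\omega_Y|_C)$ is surjective. Riemann--Roch and
adjunction give
\[
\chi(\omega_Y|_C)=K\cdot C-\tfrac12(K\cdot C+C^2)
=\tfrac12(K\cdot C-C^2).
\]
This is positive, because $C^2<0$ and $K\cdot C\ge0$ on the minimal
resolution. So $\omega_Y|_C$ has a non-zero section, and we let $\tau$ be a
lift of it.
\end{proof}

\begin{thm}\label{discr}
Let $R$ be a geometric local ring of dimension $d$.
\begin{enumerate}[\rm(1)]
\item If $\ord_E\sigma>(d-3)\ord_E\m$ for all $\sigma\in\omega_R$ and all
prime divisors $E$ centered at $\m$, then $R$ satisfies $(\mathrm C_1)$.
\item If $R$ is Gorenstein and $k_E>(d-4)\ord_E\m$ for all prime divisors
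$E$ centered at $\m$, then $R$ satisfies $(\mathrm C_2)$.
\end{enumerate}
In particular $R$ is uniformly dominant in case {\rm(1)}, and also in case
{\rm(2)} if $\codim R\ne2$.
\end{thm}

\begin{proof}
Put $j=1$ in case (1) and $j=2$ in case (2). In both cases
\begin{equation}\label{order}
\ord_E\eta>(d-2)\ord_E\m
\qquad\text{for all $\eta\in\m^j\omega_R$ and all $E$ centered at $\m$.}
\end{equation}

Write $R=\OO_{X,p}$ with $X$ affine, and let $\p$ be the ideal of the
closure of $p$. Choose a log resolution $f\colon Y\to X$ of $\p$ which is
an isomorphism over the smooth points of $X$ outside $V(\p)$. Write
$\p\OO_Y=\OO_Y(-F)$. Let $\Delta$ be the simple normal crossing divisor
formed by $F$ and the exceptional locus. Choose successively general
$\Bbbk$-linear combinations $\bt=t_1,\dots,t_{d-2}$ of a set of generators
of $\p$. (When $d=2$ this sequence is empty.) The divisor of $t_i$ on $Y$
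is $F+H_i$, where $H_i$ is a general member of a linear system without base
points. By Bertini's theorem, $T=H_1\cap\dots\cap H_{d-2}$ is smooth and
meets all strata of $\Delta$ transversally.

The sequence $\bt$ is part of a system of parameters of $R$, and it is
linearly independent modulo $\m^2$. So $S=R/(\bt)$ is Cohen--Macaulay of
dimension two. Since $\dim\Sing R\le d-2$ and $\bt$ is general, $V(\bt)$
meets $\Sing R$ at most in $\m$. Put $T_R=T\times_X\Spec R$. Then the dense
open subset $T_R\setminus F$ of $T_R$ maps isomorphically onto the
punctured spectrum of $S$. By Serre's criterion $S$ is normal. Thus $S$ is
a geometric local ring, and $T_R\to\Spec S$ is a resolution.

The Poincar\'e residue
$\eta\mapsto\bar\eta=\Res\bigl(\eta/(t_1\cdots t_{d-2})\bigr)$ identifies
$\omega_R/\bt\,\omega_R$ with $\omega_S$. Let $C$ be an exceptional curve
of $T_R$, that is, a component of $T_R\cap F$. By transversality, the
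generic point of $C$ lies on exactly one component $E$ of $\Delta$, and $E$
is centered at $\m$. Let $e$ be a local equation of $E$ at that point.
There we have $t_i=e^{\ord_E\m}h_i$, where $h_i$ is a local equation of
$H_i$. If $\gamma$ generates $\omega_Y$ locally, then the residue of
$\gamma/(h_1\cdots h_{d-2})$ generates $\omega_T$. Therefore
\[
\ord_C\bar\eta\ge\ord_E\eta-(d-2)\ord_E\m.
\]
By \eqref{order}, every element of $\m^j\omega_S$ has positive order along
every exceptional curve of $T_R$.

We claim that $J(S)\nsubseteq\m^j\omega_S$. If $S$ is regular, then
$J(S)=\omega_S$ and this is clear. Otherwise take $\tau$ and $C$ as in
Lemma \ref{surface}. As $\tau$ is regular on a resolution, it belongs to
$J(S)$. The resolution $T_R$ dominates the minimal one, so $\tau$ has order
zero along an exceptional curve of $T_R$. Hence $\tau\notin\m^j\omega_S$,
which proves the claim.

By Theorem \ref{crit} the ring $S$ satisfies $(\mathrm C_j)$. Adjoining
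$\bt$ to a lift of the relevant system of parameters of $S$, we see that
$R$ does too. The last assertion follows from Theorem \ref{Cj}.
\end{proof}

\begin{cor}\label{cases}
Let $R$ be a canonical singularity of dimension $d\ge2$.
\begin{enumerate}[\rm(1)]
\item The ring $R$ satisfies $(\mathrm C_1)$ if $d=2$, or if $d=3$ and $R$
is terminal, or if $d=3$ and $R$ is not Gorenstein. In the last case $\m$
is quasi-decomposable.
\item If $R$ is Gorenstein, then it satisfies $(\mathrm C_2)$ if $d=3$, or
if $d=4$ and $R$ is terminal.
\end{enumerate}
\end{cor}

\begin{proof}
Let $0\ne\sigma\in\omega_R$, and let $E$ be centered at $\m$. By
\ref{disc} we have $\ord_E\sigma\ge k_E\ge0$, and $k_E>0$ if $R$ is
terminal. If $R$ is not Gorenstein, then $\sigma$ does not generate
$\omega_R$, so $D_\sigma\ne0$. A positive multiple of $D_\sigma$ is then
defined by an element of $\m$, so that $\ord_ED_\sigma>0$ and
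$\ord_E\sigma>0$. Thus Theorem \ref{discr} applies in each case. A
non-Gorenstein Cohen--Macaulay ring has codimension at least two, so
Theorem \ref{Cj}(1) gives the quasi-decomposability.
\end{proof}

\begin{para}[\emph{Proof of Theorem \ref{C}}]
The implication (iv)$\Rightarrow$(iii) follows from Corollary \ref{cases}
and Theorem \ref{Cj}. The implication (iii)$\Rightarrow$(ii) is trivial,
and (ii)$\Rightarrow$(iv) follows from Fact \ref{known}(3).

Assume (ii), and let $\p\ne\m$ be a prime ideal. Then $R_\p$ is regular, or
canonical of dimension two, or terminal of dimension three. It is dominant
by Corollary \ref{cases}(1) and Theorem \ref{Cj}(1). Hence (i) holds by
Fact \ref{known}(2).

Assume (i). The singular support of a non-zero object $X$ contains $\m$,
and hence contains the singular support of $k$. So $k$ lies in the thick
subcategory generated by $X$, which is (ii).\qed
\end{para}

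The following examples show that the hypotheses of Theorem \ref{C} cannot
be relaxed in the obvious ways. None of the rings in them is a complete
intersection of codimension two.

\begin{ex}
Let $R$ be the local ring at the origin of the intersection of three
general quadric cones in $\Bbbk^{d+3}$. One blow-up resolves the
singularity, with discrepancy $d-4$. So $R$ is Gorenstein and canonical for
$d=4$, and Gorenstein and terminal for $d=5$. It is not dominant, by Fact
\ref{known}(3). The case $d=4$ also shows that the inequality in Theorem
\ref{discr}(2) has to be strict.
\end{ex}

\begin{ex}
Let $V$ be the second Veronese subring of $\Bbbk[x,y,z]$, and let $g$ be a
smooth quartic form in $x,y,z$. For $n=1,2$ consider the standard graded
ring
\[
P_n=V[s_1,\dots,s_n]/(s_1^2+\dots+s_n^2-g)
\]
of dimension $n+2$, and let $R_n$ be its local ring at the vertex. It is
not Gorenstein, so it is not dominant by Fact \ref{known}(3). The variety
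$\operatorname{Proj}P_n$ is smooth for $n=1$, and its only singularities
for $n=2$ are two points of type $\frac12(1,1,1)$. Its canonical class is
$-(n-\frac12)$ times the hyperplane class. Hence the blow-up of the vertex
has terminal singularities, and its exceptional divisor has discrepancy
$n-\frac32$. Thus $R_1$ is a log terminal threefold singularity, and $R_2$
is a non-Gorenstein terminal fourfold singularity.
\end{ex}

\section{Vanishing of Ext and Tor}\label{van}

We end with the consequences for modules.

\begin{cor}
Let $R$ be a ring as in Theorem \ref{C} which is not a complete
intersection of codimension two, or one of the cyclic quotient
singularities in Proposition \ref{talldom}. Let $M$ and $N$ be $R$-modules.
\begin{enumerate}[\rm(1)]
\item If $\Tor^R_i(M,N)=0$ for all $i\gg0$, then $\pd_RM<\infty$ or
$\pd_RN<\infty$.
\item If $\Ext_R^i(M,N)=0$ for all $i\gg0$, then $\pd_RM<\infty$ or
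$\id_RN<\infty$.
\end{enumerate}
In particular, {\rm(1)} and {\rm(2)} hold for almost all members of each of
the two families in Theorem \ref{B}.
\end{cor}

\begin{proof}
In each case $R$ is dominant.

(1) The objects $X$ with $\Tor_i^R(X,N)=0$ for $i\gg0$ form a thick
subcategory of $\Dsg(R)$ that contains $M$. If $\pd_RM=\infty$, then it
contains $k$, and so $\pd_RN<\infty$.

(2) If $R$ is not Gorenstein, then $\m$ is quasi-decomposable, and over
such a ring the assertion is proved in \cite[\S6]{NT}. Now let $R$ be
Gorenstein. The objects $X$ with $\Ext^i_R(X,N)=0$ for $i\gg0$ form a thick
subcategory of $\Dsg(R)$ that contains $M$. If $\pd_RM=\infty$, then it
contains $k$, and so $\id_RN<\infty$.
\end{proof}

\end{document}
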